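\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dist}{\operatorname{dist}}

\title[Quasiconformal classification of billiard surfaces]{Quasiconformal and bi-Lipschitz classification of irrational billiard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Valdez proved that all simply connected irrational polygons unfold to one topological surface, the Loch Ness monster. We decide exactly when a homeomorphism between two unfoldings can be chosen quasiconformal, bi-Lipschitz, or uniformly continuous in both directions. The classification also covers polygons with holes and all closed oriented flat cone surfaces with infinite holonomy.
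\end{abstract}
\maketitle

\section{Introduction}

Unfolding the billiard in a polygon $P$ produces a flat surface $X(P)$. Valdez \cite{V} proved that if $P$ is simply connected and has an angle outside $\pi\Q$, then $X(P)$ is the Loch Ness monster. Any two such surfaces are therefore homeomorphic. We remove the hypothesis of simple connectivity, and we determine when the homeomorphism can be taken to respect the geometry.

Let $M$ be a closed oriented flat surface of genus $g$ with $N$ cone points, of angles $2\pi\lambda_1,\ldots,2\pi\lambda_N$. Let $M_0$ be the complement of these points and let $h:H_1(M_0)\to\R/\Z$ be the rotational holonomy, which sends a loop around the $j$-th point to $\lambda_j$. Denote by $G$ the image of $h$, by $d$ its rank and by $m$ the order of its torsion subgroup. The surface $X(M)$ is the covering of $M_0$ defined by $h$, with the punctures over the rational cone points filled in. Its metric completion has $\sigma$ further points, $0\le\sigma\le\infty$, all of infinite angle.

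If $P$ is a polygon with $g\ge0$ holes and interior angles $\lambda_j\pi$, we take for $M$ the double of $P$ and put $X(P)=X(M)$. Then $G$ is generated by the angles between pairs of sides, divided by $\pi$. We call $M$ or $P$ \emph{irrational} if $d\ge1$.

\begin{theo}\label{top}
Let $M$ be irrational. If $d=1$ and all the $\lambda_j$ are rational, then $X(M)$ is Jacob's ladder. In every other case it is the Loch Ness monster.
\end{theo}

The exception occurs for a square table with a square hole turned by an irrational multiple of $\pi$.

Our main result involves the following invariants. Let $\Lambda\cong\Z^d$ be the image of $G$ in the rational vector space $\R/\Q$, let $V$ be its $\Q$-span, and let $\bar\lambda_j\in V$ be the class of $\lambda_j$. Let $n_j$ be the denominator of $\lambda_j$, with $n_j=\infty$ if $\lambda_j\notin\Q$, and put
$$\kappa=\sum_{j=1}^N\Big(\lambda_j-\frac1{n_j}\Big).$$
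This number is rational and positive (Lemma \ref{data}). We define:
\begin{itemize}
\item the Haar measure $\mu$ on $V\otimes\R$ for which $\Lambda$ has covolume $m\kappa$;
\item the finite set $W$ of vectors $w_\rho=\kappa^{-1}\sum_{\bar\lambda_j\in\rho}\bar\lambda_j$, where $\rho$ runs over the open rays from $0$ that contain some $\bar\lambda_j$, and the span $U\subset V$ of $W$;
\item the bivector $\omega=\kappa^{-1}\sum_{i=1}^g\bar h(a_i)\wedge\bar h(b_i)\in\wedge^2(V/U)$, where $(a_i,b_i)$ is a symplectic basis of $H_1(M)$ and $\bar h:H_1(M)\to V/U$ is induced by $h$.
\end{itemize}
Homeomorphisms between surfaces are understood to preserve orientation. For polygons this is no restriction, since $X(P)$ has an orientation reversing isometry.

\begin{theo}\label{main}
Let $M$ and $M'$ be irrational, and give $X=X(M)$ and $X'=X(M')$ their flat metrics. The following are equivalent.
\begin{enumerate}
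\item[(a)] There is a homeomorphism $X\to X'$ which, together with its inverse, is uniformly continuous.
\item[(b)] There is a quasiconformal homeomorphism $X\to X'$.
\item[(c)] There is a bi-Lipschitz homeomorphism $X\to X'$.
\item[(d)] There is a homeomorphism $X\to X'$ that conjugates a finite index subgroup of $G$ to a finite index subgroup of $G'$ and is piecewise affine, with finitely many orbits of pieces.
\item[(e)] There is a $\Q$-linear isomorphism $V\to V'$ carrying $(\mu,W,\omega)$ to $(\mu',W',\omega')$.
\end{enumerate}
For polygons, with or without holes, $\omega=0$.
\end{theo}

Let us call $X$ and $X'$ \emph{equivalent} when these conditions hold.

\begin{cor}\label{ex}
\begin{enumerate}
\item If $d=d'=1$, then $X$ and $X'$ are equivalent if and only if $\sigma=\sigma'$.
\item Two irrational triangles have equivalent unfoldings if and only if $\sigma=\sigma'$. The values taken by $\sigma$ are $4,6,8,\ldots$ and $\infty$.
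\item Quadrilaterals with $d=2$ and $\sigma=\infty$ give infinitely many equivalence classes.
\end{enumerate}
\end{cor}

\begin{cor}\label{compl}
For irrational $M$ and $M'$, the metric completions of $X$ and $X'$ are homeomorphic if and only if $X$ and $X'$ are homeomorphic and $\sigma=\sigma'$.
\end{cor}

Theorem \ref{top} is the elementary part of this paper. It contains the theorem of \cite{V}, and it is close to the work on abelian coverings in \cite[\S2.2]{DHV} and \cite{Bi}. We know of no earlier version of Theorem \ref{main}. That $d$ is an \emph{affine} invariant of $X(P)$ follows from \cite{V2}. The nearest quasiconformal results concern cyclic symmetry: see \cite{BV} for ladder surfaces and \cite{F} for punctured planes.

Several ideas in the proof come from elsewhere. Obstructions given by characteristic numbers per unit volume appear in \cite{BW,A}, the linearization of a quasi-isometry follows \cite{Pa}, and rigidity of patterns of lines is the subject of \cite{S}. Lemma \ref{symp} is a variant of results of Edmonds \cite{E} and Livingston \cite{L}.

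Section \ref{gen} sets up a class of periodic surfaces that contains every $X(M)$. Theorem \ref{top} is proved in Section \ref{ptop}, Theorem \ref{main} in Section \ref{pmain}, and the corollaries in Section \ref{pcor}.

\section{Generalities}\label{gen}

\subsection{Genus, ends and homology}
All surfaces are oriented. The genus of a compact surface, possibly disconnected and with boundary, is half the rank of its intersection form. It is therefore monotone under inclusion. By the classification of open surfaces \cite{R}, there is exactly one surface of infinite genus with one end, the \emph{Loch Ness monster}, and exactly one with two ends, both accumulated by genus, \emph{Jacob's ladder}.

Let $L$ be a lattice with a unimodular alternating form and a symplectic basis $(a_i,b_i)$. For a homomorphism $\alpha$ from $L$ to an abelian group $\Gamma$, the element
$$\Omega(\alpha)=\sum_i\alpha(a_i)\wedge\alpha(b_i)\in\wedge^2\Gamma$$
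does not depend on the basis. Suppose that $L=H_1(Z)$ for a closed surface $Z$ and that $\Gamma$ lies in a rational vector space. Riemann's bilinear relation gives, for real linear forms $p$ and $q$,
\begin{equation}\label{bil}
\langle p\wedge q,\Omega(\alpha)\rangle=(p\alpha\cup q\alpha)[Z].
\end{equation}
In this case, pulling $\alpha$ back by a branched covering multiplies $\Omega(\alpha)$ by the degree.

\subsection{Periodic surfaces}
\begin{definition}
Let $Y$ be a closed flat cone surface $\overline Y$ with $b\ge0$ points removed, and suppose that $e:=-\chi(Y)>0$. Let $\Lambda\cong\Z^d$ with $d\ge1$, and let $\phi:H_1(Y)\to\Lambda$ be an epimorphism whose values $v_1,\ldots,v_b$ on the counterclockwise loops around the punctures are nonzero. The covering $X\to Y$ defined by $\phi$, with its action of $\Lambda$, is called a \emph{periodic surface}.
\end{definition}

To a periodic surface we attach $V=\Lambda\otimes\Q$, the Haar measure $\mu$ on $E=\Lambda\otimes\R$ for which $\Lambda$ has covolume $e$, the set $W$ of vectors $w_\rho=e^{-1}\sum_{v_j\in\rho}v_j$, its span $U$, and $\omega=e^{-1}\Omega(\bar\phi)$. Here $\bar\phi:H_1(\overline Y)\to V/U$ is induced by $\phi$. We write $\vol=\mu/e$.

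\begin{lemma}\label{data}
The data $(V,\mu,W,\omega)$ do not change when $\Lambda$ is replaced by a subgroup of finite index. If $M$ is irrational, then $X(M)$ is a periodic surface with $e=m\kappa$, and its data are those of the introduction.
\end{lemma}

\begin{proof}
A subgroup of index $k$ gives a covering of $Y$ of degree $k$. The punctures over the $j$-th puncture have monodromies that are positive multiples of $v_j$, with sum $kv_j$. Thus $e$, the covolume, the sums $\sum_{v_j\in\rho}v_j$ and $\Omega(\bar\phi)$ are all multiplied by $k$. This proves the first assertion.

For the second, identify $\Lambda$ with a complement of the torsion subgroup of $G$. It acts freely on $X(M)$, because point stabilizers are finite. Put $Y=X(M)/\Lambda$. The map $\overline Y\to M$ has degree $m$, and local degree $n_j$ over a rational cone point. The punctures of $Y$ are the points over the irrational cone points. Since $\sum(\lambda_j-1)=2g-2$ by Gauss--Bonnet,
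$$\chi(Y)=m\Big(2-2g-N+\sum 1/n_j\Big)=-m\kappa .$$
Every term of $\kappa$ is nonnegative. If all of them vanished, $Y$ would be a closed flat surface without cone points, hence a Euclidean torus with trivial holonomy. But its holonomy group is $\Lambda\neq0$. So $\kappa>0$. The computation of the previous paragraph, applied to $\overline Y\to M$, identifies $W$ and $\omega$.
\end{proof}

We shall prove Theorem \ref{main} for all periodic surfaces, with $\Lambda$ in place of $G$.

Let $\widehat X$ be the metric completion of a periodic surface $X$, and let $\Sigma=\widehat X\setminus X$. Fix $r_0>0$ such that the balls of radius $2r_0$ around the punctures are disjoint Euclidean cones. When two surfaces are compared, we use the same $r_0$ for both. For $s\in\Sigma$ and $0<r\le r_0$ put
$$C_r(s)=\{x\in X:\dist(x,s)\le r\},\qquad S_r=\{x\in X:\dist(x,\Sigma)\ge r\}.$$
The cone $C_r(s)$ is simply connected and has polar coordinates, with a counterclockwise angle $\theta\in\R$. The stabilizer of $s$ is generated by the monodromy $v_s$ of the corresponding puncture, which acts by $\theta\mapsto\theta+\Theta_s$ for some $\Theta_s>0$. The \emph{core} $S_r$ is connected, all its boundary components are lines, and $S_r/\Lambda$ is compact. If $\Sigma=\emptyset$, then $S_r=X$.

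Using a partition of unity on $Y$, choose a locally Lipschitz map $u:X\to E$ such that $u(zx)=u(x)+z$ for $z\in\Lambda$ and
\begin{equation}\label{u}
u=x_s+\theta v_s/\Theta_s\quad\text{on }C_{r_0}(s),
\end{equation}
for some points $x_s\in E$. Let $\ell_s$ be the line $x_s+\R v_s$. For the path metric of $S_r$, the map $u:S_r\to E$ is Lipschitz, and it is a quasi-isometry by the \v Svarc--Milnor lemma.

\subsection{Densities}
The next lemma says that $\mu$ measures genus and $W$ counts lines. A \emph{box} in a vector space is a closed parallelepiped with nonempty interior.

\begin{lemma}\label{count}
As $t\to\infty$, the following hold.
\begin{enumerate}
\item For a box $B\subset E$ and $r\le r_0$, there are compact subsurfaces $R_r(t,B)\subset S_r$ of genus $\frac12\mu(B)t^d+O(t^{d-1})$. They contain $S_r\cap u^{-1}(tB)$, and $u$ maps them within distance $O(1)$ of $tB$.
\item Let $w_\rho\in W$ and let $D$ be a box in a linear hyperplane transverse to $\rho$. The number of $s\in\Sigma$ such that $v_s\in\rho$ and $\ell_s$ meets $tD$ is $\mu(D+[0,1]w_\rho)\,t^{d-1}+o(t^{d-1})$.
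\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give $S_r$ the cell structure dual to an invariant triangulation, so that any union of closed $2$-cells is a subsurface. Let $R=R_r(t,B)$ be the union of the closed $2$-cells that meet $u^{-1}(tB)$. Each orbit of cells has $\vol(B)t^d+O(t^{d-1})$ members in $R$, so $\chi(R)=-\mu(B)t^d+O(t^{d-1})$. Since $\partial S_r$ has no compact component, every boundary circle of $R$ contains an edge of a $2$-cell not in $R$. Such edges map within bounded distance of $\partial(tB)$. Hence $R$ has $O(t^{d-1})$ boundary circles, and at most as many components. The formula for the genus follows.

(2) Consider the orbit $\Lambda/\Z v_s$ of one point $s$, and let $T=\lceil t\rceil$. The number of points of this orbit whose line meets $tD$ equals
$$\frac1T\,\#\big(\Lambda\cap(tD+[0,T)v_s-x_s)\big)=\vol(D+[0,1]v_s)\,t^{d-1}+o(t^{d-1}).$$
Now sum over the orbits with $v_s\in\rho$.
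\end{proof}

\section{Proof of Theorem \ref{top}}\label{ptop}

By Lemma \ref{count}(1), $X=X(M)$ has infinite genus. Each core is quasi-isometric to $\Z^d$, so it has one end if $d\ge2$ and two ends if $d=1$.

Suppose that $d=1$ and all $\lambda_j$ are rational. Then $\Sigma=\emptyset$ and $X$ has two ends. The translates of one handle accumulate at both, so $X$ is Jacob's ladder.

In the other cases, let $K\subset X$ be compact, and choose $r$ with $K$ disjoint from all the cones $C_r(s)$. Then $S_r\setminus K$ has exactly one unbounded component. This is clear if $d\ge2$. If $d=1$, it holds because a line $\partial C_r(s)$ misses $K$ and joins the two ends of $S_r$. This component contains every line $\partial C_r(s)$. Together with the cones, it forms a connected subset of $X\setminus K$ whose complement in $X$ is compact. Hence $X$ has one end. \qed

\section{Proof of Theorem \ref{main}}\label{pmain}

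For a polygon, the involution exchanging the two halves of $M$ reverses orientation and replaces $h$ by $-h$. Therefore $-\Omega(\bar h)=\Omega(-\bar h)=\Omega(\bar h)$, and $\omega=0$.

Now let $X$ and $X'$ be periodic surfaces. The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are immediate. We prove (b)$\Rightarrow$(a), then (a)$\Rightarrow$(e), and finally (e)$\Rightarrow$(d).

\medskip
\noindent\textbf{Quasiconformal maps are uniformly continuous.}
Let $f:X\to X'$ be quasiconformal. Lift the complete hyperbolic metrics of $Y$ and $Y'$. By the Schwarz lemma for quasiconformal maps \cite[\S II.3]{LV}, there is a homeomorphism $\eta$ of $[0,\infty)$ that is a modulus of continuity for the lifts of $f$ and $f^{-1}$ to the hyperbolic plane.

Let $\sys(x)$ be the hyperbolic length of a shortest noncontractible loop based at $x$. This function is finite, and it is bounded on every core. It tends to infinity uniformly as $\dist(x,\Sigma)\to0$, since $x$ then lies hyperbolically deep inside a simply connected cone. We have $\sys(f(x))\le\eta(\sys(x))$, and likewise for $f^{-1}$. Consequently,
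\begin{equation}\label{cores}
\text{for each $r$ there is $r'$ with } f(S_r)\subset S'_{r'}\text{ and } f^{-1}(S'_r)\subset S_{r'}.
\end{equation}
Given $\varepsilon>0$, there is thus an $r$ such that every $f(C_r(s))$ misses $S'_\varepsilon$. Being connected, it lies in a single cone of radius $\varepsilon$. On cores, the flat and hyperbolic metrics are uniformly equivalent, by cocompactness. Hence $f$ is uniformly continuous for the flat metrics, and so is $f^{-1}$. This proves (b)$\Rightarrow$(a).

\medskip
\noindent\textbf{The data are invariants.}
Let $f$ be as in (a). It extends to the completions, maps $\Sigma$ onto $\Sigma'$, and satisfies (\ref{cores}). We deduce (e) in five steps.

\medskip
\noindent\underline{Step 1: linearization.}
Cutting paths into short pieces shows that $f$ and $f^{-1}$ are coarsely Lipschitz between cores, for the path metrics. So there is a quasi-isometry $F:E\to E'$ such that $F\circ u-u'\circ f$ is bounded on each core. A subsequence of the maps $x\mapsto F(kx)/k$ converges locally uniformly to a bi-Lipschitz homeomorphism $\Phi:E\to E'$. By Rademacher's theorem, $\Phi$ has a derivative $A$ at some point $x_0$. It is injective, and by symmetry $d=d'$, so $A$ is invertible.

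Choose $\varepsilon_n>0$ such that $|\Phi(x_0+\varepsilon_nx)-\Phi(x_0)-\varepsilon_nAx|\le\varepsilon_n/n$ for $|x|\le n$. Then choose $k$ in the subsequence so large that $t_n:=k\varepsilon_n\ge n$ and $|F(ky)/k-\Phi(y)|\le\varepsilon_n/n$ for $|y-x_0|\le n\varepsilon_n$. Let $z_n\in\Lambda$ and $z_n'\in\Lambda'$ be lattice points nearest to $kx_0$ and $k\Phi(x_0)$. Then $(F(z_n+t_nx)-z'_n)/t_n\to Ax$ locally uniformly.

Put $f_n=(z_n')^{-1}\circ f\circ z_n$. These maps satisfy all the estimates on $f$, with constants independent of $n$. For all fixed $r$ and $c$ we have, uniformly in $x$,
\begin{equation}\label{lin}
u'(f_n(x))=Au(x)+o(t_n)\qquad\text{for }x\in S_r,\ |u(x)|\le ct_n .
\end{equation}
The same holds for $f_n^{-1}$ and $A^{-1}$, because the quasi-isometry constants are uniform.

\medskip
\noindent\underline{Step 2: $A$ carries $\mu$ to $\mu'$.}
Let $B$ be a box lying in the interior of a box $B^+$. By (\ref{cores}) and (\ref{lin}), there is $r'$ such that for large $n$
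$$f_n\big(R_{r_0}(t_n,B)\big)\subset R'_{r'}(t_n,AB^+).$$
Comparing genera by Lemma \ref{count}(1) gives $\mu(B)\le\mu'(AB^+)$. Let $B^+$ shrink to $B$, and then exchange the two surfaces. We obtain $\mu(B)=\mu'(AB)$.

\medskip
\noindent\underline{Step 3: $A$ carries $W$ to $W'$.}
Fix $c$. We claim that for large $n$, if $\ell_s$ meets the ball of radius $ct_n$ about $0$, then $v_{f_n(s)}$ is a positive multiple of $Av_s$.

Choose $r$ with $f(C_r(s))\subset C'_{r_0}(f(s))$ for all $s$. The image of $\partial C_r(s)$ under $f_n$ lies in the part of $C'_{r_0}(f_n(s))$ between the radii $r'$ and $r_0$. Let $\psi(\theta)$ be the angular coordinate of $f_n(r,\theta)$. By (\ref{u}), and because $F$ is a quasi-isometry, $\psi$ is a continuous quasi-isometric embedding of $\R$, with constants independent of $s$ and $n$. Hence $\psi(\theta_2)-\psi(\theta_1)$ has constant sign once $\theta_2-\theta_1$ exceeds a uniform bound. This sign is positive. Indeed, $\partial C_r(s)$ has the tip of the cone on its left, and so does its image, since $f_n$ preserves orientation.

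Take $\theta$ with $|u(r,\theta)|\le ct_n$, and apply (\ref{lin}) at $(r,\theta)$ and at $(r,\theta+t_n\Theta_s)$. We find that a positive multiple of $v_{f_n(s)}$ equals $t_nAv_s+o(t_n)$. Only finitely many directions occur on each surface, so the claim follows.

By the claim and its analogue for $f_n^{-1}$, the map $A$ sends the rays of $X$ onto those of $X'$. Let $\rho$ and $D$ be as in Lemma \ref{count}(2), and let $D^+$ be a box in the same hyperplane with $D$ in its interior. Suppose that $v_s\in\rho$ and that $\ell_s$ meets $t_nD$. For large $n$, the line $\ell_{f_n(s)}$ has direction $A\rho$ and passes within $o(t_n)$ of $t_nAD$, so it meets $t_nAD^+$. Since $f_n$ is injective on $\Sigma$, Lemma \ref{count}(2) gives
$$\mu(D+[0,1]w_\rho)\le\mu'(AD^++[0,1]w'_{A\rho}).$$
As in Step 2, equality holds with $D$ in place of $D^+$. Together with Step 2, this yields $Aw_\rho=w'_{A\rho}$. In particular $AU=U'$, and $A$ induces a map $\bar A$ between the quotients.

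\medskip
\noindent\underline{Step 4: $\bar A$ carries $\omega$ to $\omega'$.}
Let $p,q$ be linear forms on $E'$ that vanish on $U'$. Consider the functions $p_*=pu'$, $q_*=qu'$ on $X'$ and $p_0=pAu$, $q_0=qAu$ on $X$. They are Lipschitz, and by (\ref{u}) they are constant on each cone of radius $r_0$. By (\ref{bil}), the integral of $dp_*\wedge dq_*$ over $Y'$ is $e'\langle p\wedge q,\omega'\rangle$, and that of $dp_0\wedge dq_0$ over $Y$ is $e\langle p\wedge q,\bar A\omega\rangle$.

Take a smooth compactly supported function $\xi$ on $E'$ with $\int\xi\,d\mu'=1$. By Step 2, also $\int\xi\circ A\,d\mu=1$. Put $\xi'_n=\xi(u'/t_n)$ and $\xi_n=\xi(Au/t_n)$. Riemann sums over fundamental domains give
\begin{align*}
I'_n&:=\int_{X'}\xi'_n\,dp_*\wedge dq_*=\langle p\wedge q,\omega'\rangle t_n^d+o(t_n^d),\\
I_n&:=\int_{X}\xi_n\,dp_0\wedge dq_0=\langle p\wedge q,\bar A\omega\rangle t_n^d+o(t_n^d).
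\end{align*}
It remains to show that $I'_n-I_n=o(t_n^d)$.

We first replace $f$ by a Lipschitz map. Choose $r$ with $f(C_r(s))\subset C'_{r_0/2}(f(s))$ for all $s$, then $r'\le r_0/2$ with $f(S_r)\subset S'_{r'}$, and then $\varepsilon<r'/2$. Take an invariant triangulation of $\widehat X'$ by Euclidean triangles of diameter less than $\varepsilon$, with finitely many orbits. Its open stars have a positive Lebesgue number. As $f$ is uniformly continuous, it has a simplicial approximation $\tilde f$ on a sufficiently fine triangulation of $\widehat X$ of the same kind. The map $\tilde f$ is Lipschitz, and it is homotopic to $f$ along paths of length less than $\varepsilon$.

Put $\tilde f_n=(z'_n)^{-1}\tilde fz_n$. Then $\tilde f_n(S_r)\subset S'_{r'/2}$, and (\ref{lin}) holds for $\tilde f_n$ on $S_r$. During the homotopy from $f_n$ to $\tilde f_n$, each line of $\partial S_r$ stays in one cone of radius $r_0$, and the preimages of a point of $S'_{r_0}$ stay in a compact set. So $\tilde f_n|S_r$ has degree one over the interior of $S'_{r_0}$. Moreover, $p_n=p_*\circ\tilde f_n$ and $q_n=q_*\circ\tilde f_n$ are constant on each line of $\partial S_r$. By change of variables,
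$$I'_n=\int_{S_r}(\xi'_n\circ\tilde f_n)\,dp_n\wedge dq_n .$$

For some fixed $c$, both $\xi'_n\circ\tilde f_n$ and $\xi_n$ vanish on $S_r$ outside the set $\{|u|\le ct_n\}$, which has area $O(t_n^d)$. On this set, $dp_n$, $dq_n$, $dp_0$ and $dq_0$ are uniformly bounded, $d\xi_n=O(1/t_n)$, and by (\ref{lin})
$$\xi'_n\circ\tilde f_n-\xi_n=o(1),\qquad p_n-p_0=o(t_n),\qquad q_n-q_0=o(t_n).$$
Therefore, up to an error $o(t_n^d)$, the difference $I'_n-I_n$ equals
\begin{multline*}
\int_{S_r}\xi_n\,d(p_n-p_0)\wedge dq_n+\int_{S_r}\xi_n\,dp_0\wedge d(q_n-q_0)\\
=-\int_{S_r}(p_n-p_0)\,d\xi_n\wedge dq_n+\int_{S_r}(q_n-q_0)\,d\xi_n\wedge dp_0 .
\end{multline*}
Stokes' formula gives no boundary terms here, because $q_n$ and $p_0$ are constant on boundary lines. The last two integrals are $o(t_n^d)$. Hence $\bar A\omega=\omega'$.

\medskip
\noindent\underline{Step 5: a rational map.}
The restriction $A|U$ is rational, since $AW=W'$. The bivectors $\omega$ and $\omega'$ have the same rank, so there is a rational isomorphism $B:V/U\to V'/U'$ with $B\omega=\omega'$. Let $A_1:V\to V'$ be a rational isomorphism that agrees with $A$ on $U$ and induces $B$. It carries $\mu$ to a rational multiple of $\mu'$.

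If $V=U$ or $\omega$ is nondegenerate, then $\bar A^{-1}B$ has determinant one, so $A_1$ carries $\mu$ to $\mu'$. Otherwise $\omega\in\wedge^2H$ for a hyperplane $H\subset V/U$. We then correct the multiple by composing $B$ with a rational dilation that fixes $H$ pointwise. This proves (a)$\Rightarrow$(e).

\medskip
\noindent\textbf{The data are complete.}
We need an algebraic lemma.

\begin{lemma}\label{symp}
Let $\Gamma$ be an abelian group generated by $\gamma_1,\ldots,\gamma_d$. Let $L$ and $L'$ be unimodular symplectic lattices of the same rank $2g\ge6d$. If $\alpha:L\to\Gamma$ and $\alpha':L'\to\Gamma$ are epimorphisms with $\Omega(\alpha)=\Omega(\alpha')$, then $\alpha=\alpha'\circ T$ for a symplectic isomorphism $T:L\to L'$.
\end{lemma}

\begin{proof}
We first put $\alpha$ in a normal form. Choose $x_i,y_i\in L$ with $\alpha(y_i)=\gamma_i$ and $\alpha(z)=\sum_i\langle x_i,z\rangle\gamma_i$ for all $z$. Every vector lies in a unimodular sublattice of rank $2$. By induction, the $x_i$ and $y_i$ lie in a unimodular sublattice of rank at most $4d$. Its orthogonal complement lies in $\ker\alpha$ and contains a symplectic system $(p_i,q_i)_{i\le d}$. Put
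$$a_i=y_i+p_i-\sum_{j<i}\langle y_j,y_i\rangle q_j .$$
Then $(a_i,q_i)_{i\le d}$ is a symplectic system, and $\alpha(a_i)=\gamma_i$.

The map $z\mapsto z-\sum_i\langle x_i,z\rangle a_i$ sends the orthogonal complement of this system isometrically onto a unimodular sublattice $L_0\subset\ker\alpha$, orthogonal to all $a_i$. The $a_i$ form a basis of a primitive Lagrangian sublattice of $L_0^\perp$, so they extend to a symplectic basis $(a_i,b_i)_{i\le d}$ of $L_0^\perp$. Thus $\Omega(\alpha)=\sum_i\gamma_i\wedge\alpha(b_i)$. Construct $a'_i$, $b'_i$ and $L'_0$ in the same way for $\alpha'$.

Write $\alpha'(b'_i)-\alpha(b_i)=\sum_jc_{ij}\gamma_j$ with $c_{ij}\in\Z$. By hypothesis $\sum c_{ij}\gamma_i\wedge\gamma_j=0$. Let $(e_i)$ be the standard basis of $\Z^d$ and $K$ the kernel of the map $\Z^d\to\Gamma$, $e_i\mapsto\gamma_i$. The kernel of $\wedge^2\Z^d\to\wedge^2\Gamma$ is $\Z^d\wedge K$. So $\sum c_{ij}e_i\wedge e_j=\sum e_i\wedge k_i$ for some $k_i\in K$. After subtracting $k_i$ from the $i$-th row, we may assume that $(c_{ij})$ is symmetric.

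Replacing $b_i$ by $b_i+\sum_jc_{ij}a_j$ now gives another symplectic basis, with $\alpha(b_i)=\alpha'(b'_i)$. Let $T$ send $a_i$ to $a'_i$, $b_i$ to $b'_i$, and $L_0$ isometrically onto $L'_0$.
\end{proof}

Assume (e), and use it to identify the data of $X$ and $X'$. By Lemma \ref{data}, we may pass to finite index subgroups freely.

\medskip
\noindent\underline{Step 1: matching the quotients.}
Replace both lattices by $k(\Lambda\cap\Lambda')$, where $k$ is so divisible that this lattice meets each line $\Q v_j$ inside $\Z v_j$, and each $\Q v'_j$ inside $\Z v'_j$. Now $\Lambda=\Lambda'$, and the monodromies of all punctures are primitive vectors. Since $\mu=\mu'$, we have $e=e'$. The vector $ew_\rho$ determines the number of punctures with monodromy in $\rho$. So $Y$ and $Y'$ have the same number $b$ of punctures, the same list $v_1,\ldots,v_b$, and the same genus.

Let $\Gamma=\Lambda/\langle v_1,\ldots,v_b\rangle$, and let $\alpha:H_1(\overline Y)\to\Gamma$ and $\alpha':H_1(\overline Y')\to\Gamma$ be the epimorphisms induced by $\phi$ and $\phi'$. Since $\omega=\omega'$, the element
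$$\delta=\Omega(\alpha)-\Omega(\alpha')\in\wedge^2\Gamma$$
has finite order.

\medskip
\noindent\underline{Step 2: removing the torsion.}
Replacing $\Lambda$ by $k\Lambda$ preserves the properties obtained in Step 1. The new monodromies are the $kv_j$, so division by $k$ identifies the new group $\Gamma$ with the old one. The numbers $e$ and $b$ are multiplied by $k^d$ and $k^{d-1}$, so the genus is at least $3d$ for large $k$.

If $b=0$, then $\Gamma$ is free. If $b>0$ and $d\le2$, then $\Gamma$ is cyclic. In both cases $\wedge^2\Gamma$ is torsion free, and $\delta=0$.

Suppose that $b>0$ and $d\ge3$. Glue $S_{r_0}$ equivariantly to $S'_{r_0}$, the latter with reversed orientation, matching boundary lines with equal monodromy. The result is a $\Lambda$-covering of a closed surface $Z$. Let $\zeta:H_1(Z)\to\Lambda$ be its monodromy. The lattice $H_1(Z)$ has a symplectic basis made of the handles of $Y$, the handles of $Y'$, and $b-1$ pairs whose first member is a gluing curve. Gluing curves vanish in $\Gamma$, so $\delta$ is the image of $\Omega(\zeta)$ in $\wedge^2\Gamma$.

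Passing to $k\Lambda$ replaces $Z$ by a covering of degree $k^d$, which is glued in the same way from the new quotients. This multiplies $\Omega(\zeta)$ by $k^d$ in $\wedge^2V$. After the identification of $k\Lambda$ with $\Lambda$, the factor becomes $k^{d-2}$. So $\delta$ is replaced by $k^{d-2}\delta$, which vanishes for suitable large $k$.

\medskip
\noindent\underline{Step 3: the homeomorphism.}
Lemma \ref{symp} now gives a symplectic isomorphism $T$ with $\alpha'T=\alpha$. Every symplectic isomorphism between the homology groups of closed surfaces is induced by a homeomorphism \cite[Theorem 6.4]{FM}. Let $f:\overline Y\to\overline Y'$ induce $T$ and send the $j$-th puncture to the $j$-th puncture, for all $j$.

The homomorphism $\phi'f_*-\phi$ vanishes on the loops $\partial_j$ around the punctures and takes values in $\langle v_1,\ldots,v_b\rangle$. By Poincar\'e duality it has the form $x\mapsto\sum_j\langle c_j,x\rangle v_j$ with $c_j\in H_1(\overline Y)$. Pushing the $j$-th puncture along a loop of class $\pm c_j$ acts on $H_1(Y)$ by $x\mapsto x-\langle c_j,x\rangle\partial_j$. After composing $f$ with these pushes, we have $\phi'f_*=\phi$.

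Finally, isotope $f$ relative to the punctures to a piecewise affine homeomorphism. It lifts to a $\Lambda$-equivariant homeomorphism $X\to X'$. This proves (e)$\Rightarrow$(d) and completes the proof of Theorem \ref{main}. \qed

\medskip
\emph{Remark.} The theorem also classifies all $\Z^d$-coverings of closed Riemann surfaces of genus at least two up to quasiconformal maps, since a holomorphic $1$-form provides a compatible flat metric. There $\omega$ cannot be omitted. Consider two $\Z^2$-coverings of a surface of genus two. The first sends $a_1,b_1$ to a basis and kills $a_2,b_2$. The second sends $a_1,a_2$ to a basis and kills $b_1,b_2$. They have the same $\mu$ and $W=\emptyset$, but only the second has $\omega=0$.

\section{Proofs of the corollaries}\label{pcor}

\noindent\textbf{Proof of Corollary \ref{ex}.}
(1) When $d=1$ we have $\omega=0$. Since $\sum\bar\lambda_j=0$, the set $W$ is either empty or of the form $\{w,-w\}$. In the first case $\sigma=0$, and any two such sets of data are related by a rational scaling. In the second case Lemma \ref{count}(2) gives
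$$\sigma=2\mu([0,1]w)=m\sum_j|\bar\lambda_j|,$$
where a generator of $\Lambda$ has length one. So $\sigma$ determines the data up to isomorphism, and conversely.

(2) If $d=2$, then $G$ is free on $\lambda_1$ and $\lambda_2$. Thus $m=\kappa=1$, $\sigma=\infty$ and $W=\{\bar\lambda_1,\bar\lambda_2,-\bar\lambda_1-\bar\lambda_2\}$, so all these triangles have isomorphic data.

If $d=1$, then $\sigma$ is finite, even and positive, and (1) applies. The value $2$ would force $m=1$ and exactly two irrational $\lambda_j$. The third would then be an integer, which is impossible. The triangle with $(\lambda_j)=(x,kx,1-(k+1)x)$, for $k\ge1$ and $x$ small and irrational, has $\sigma=2k+2$.

(3) For an integer $q\ge2$, take a convex quadrilateral with
$$(\lambda_j)=(x,\ y,\ 2-x-y-1/q,\ 1/q),$$
where $1,x,y$ are linearly independent over $\Q$. Then $m=q$ and $\kappa=2-1/q$. Any two elements of $W$ span a parallelogram of $\mu$-measure $m/\kappa=q^2/(2q-1)$. This number is an invariant, and it is strictly increasing in $q$. \qed

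\medskip
\emph{Remark.} Polygons with different numbers of sides can be equivalent. A convex hexagon with $(\lambda_j)=(x,x,y,y,2-x-y,2-x-y)$, where $1,x,y$ are independent, has $m=1$ and $\kappa=4$. Multiplication by $2$ carries its data to those of a triangle with $d=2$.

\medskip
\noindent\textbf{Proof of Corollary \ref{compl}.}
The set $\Sigma$ consists of the points where $\widehat X$ is not locally compact, so the conditions are necessary. For the converse, there is nothing to prove if $\sigma=0$. If $0<\sigma<\infty$, then $d=d'=1$ and Corollary \ref{ex}(1) applies.

If $\sigma=\infty$, then $d,d'\ge2$. The cores $S_{r_0}$ and $S'_{r_0}$ are connected orientable surfaces with one end, infinite genus, no compact boundary component and infinitely many boundary lines. By the classification of surfaces with noncompact boundary \cite{BM}, any two such surfaces are homeomorphic. A homeomorphism between the cores extends to the cones, and to their tips, by keeping the radial coordinate fixed. \qed

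\end{document}
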